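\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the regularity of the $p-$Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given that the $p-$Bergman kernel $K_p(\cdot)$ of a bounded domain is locally $C^{1,1}$ for $1\le p<\infty$, together with the formula for its first derivatives. This contains the $C^{1,1/2}$ theorem of Chen and Xiong, as well as their later improvement of it. All exponents are treated at once, and no continuity of the off-diagonal kernel $K_p(\cdot,z)$ in $z$ is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the $p-$Bergman theory of Chen--Zhang \cite{CZ}, whose notation we keep. Let $\Omega\subset\mathbb C^n$ be a bounded domain and $1\le p<\infty$. Write $A^p(\Omega)$ for the space of holomorphic functions $g$ on $\Omega$ with $\|g\|_p^p:=\int_\Omega|g|^p<\infty$, integration being against Lebesgue measure. Among the functions in $A^p(\Omega)$ that equal $1$ at a given point $z$, exactly one has least norm. It is denoted by $m_p(\cdot,z)$, and its norm by $m_p(z)$. The $p-$Bergman kernel and its off-diagonal version are
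\begin{equation}\label{eq:def}
K_p(z):=m_p(z)^{-p}=\sup\left\{|g(z)|^p: g\in A^p(\Omega),\ \|g\|_p\le1\right\}
\end{equation}
and $K_p(\cdot,z):=K_p(z)\,m_p(\cdot,z)$.

Chen--Xiong \cite[Theorem 1.1]{CX1} proved that for $1<p<\infty$ the first derivatives of $K_p(\cdot)$ exist, are given by \eqref{eq:derivative} below, and are locally H\"older continuous of order $1/2$. In \cite{CX2} they strengthened this to the following statement, of which we give a new proof.

\begin{theorem}[Chen--Xiong]\label{th:main}
Let $1\le p<\infty$. Then $K_p(\cdot)\in C^{1,1}_{\rm loc}(\Omega)$, and in particular $K_p(\cdot)\in C^{1,1/2}_{\rm loc}(\Omega)$. In the real coordinates $x_1,\cdots,x_{2n}$ of\/ $\mathbb C^n$,
\begin{equation}\label{eq:derivative}
\frac{\partial K_p}{\partial x_j}(z)=p\,\mathrm{Re}\,\frac{\partial K_p(\cdot,z)}{\partial x_j}\bigg|_z,\ \ \ \forall\,z\in\Omega,\ 1\le j\le 2n.
\end{equation}
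\end{theorem}

The earlier proofs obtain the regularity of the gradient from that of $z\mapsto K_p(\cdot,z)$. In \cite{CX1}, formula \eqref{eq:derivative} comes from $L^p$ duality, the Brezis--Lieb lemma and inequalities from the theory of the $p-$Laplacian. The exponent $1/2$ is then supplied by the H\"older estimate for $K_p(\cdot,z)$ in \cite[Theorem 4.7]{CZ}, which Li \cite{Li} improved to every exponent below $1$. The Lipschitz estimate used in \cite{CX2} is proved separately for $1<p\le2$, for $p>2$ and for $p=1$. Each case has its own pointwise inequality. The second also uses the semicontinuity theorem of Demailly--Koll\'ar \cite{DK}, and the third uses the Borel--Carath\'eodory inequality along a chain of balls. Bao--Guan--Sun \cite{BGS} extended this approach to kernels attached to more general functionals.

We bypass these estimates by comparing $K_p(\cdot)$ near $z$ with the single function $K_p(\cdot,z)$.

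\begin{theorem}\label{th:diagonal}
Let $1\le p<\infty$ and let $S\subset\Omega$ be compact. There are constants $r,C>0$ such that for $z\in S$ and $|w-z|\le r$,
\begin{equation}\label{eq:diagonal}
|K_p(w,z)|\le K_p(w)^{\frac1p}K_p(z)^{1-\frac1p}\le\left(1+C|w-z|^2\right)|K_p(w,z)|.
\end{equation}
\end{theorem}

\begin{remark}
The left inequality is immediate from \eqref{eq:def}; for $p=2$ it is the Cauchy--Schwarz inequality for the Bergman kernel. The content of the theorem is that it can be reversed up to a quadratic error.
\end{remark}

Theorem \ref{th:main} follows from \eqref{eq:diagonal} by Taylor's formula. To prove \eqref{eq:diagonal}, we look at the quotient $h$ of the extremal functions at $w$ and at $z$. The reproducing formula expresses $\mathrm{Re}\,h(z)$ as an average of $\mathrm{Re}\,h$. By the Cauchy--Riemann equations, moving from $z$ to $w$ adds at most $\varepsilon$ times the average of $|\mathrm{Im}\,h|$, where $\varepsilon=O(|w-z|)$. The first order term in $\varepsilon$ then disappears, because
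\begin{equation}\label{eq:CS}
\mathrm{Re}\,h+\varepsilon\,|\mathrm{Im}\,h|\le\sqrt{1+\varepsilon^2}\,|h|.
\end{equation}

Several ingredients are borrowed. The reproducing formula and its variational proof are due to Chen--Zhang \cite[Theorem 2.13]{CZ}; we repeat the few lines needed. The idea of controlling a quotient of extremal functions by its imaginary part appears in the case $p=1$ of \cite[\S\,3.3]{CX2}, where it serves to estimate their difference. What is new here is its combination with the reproducing formula through \eqref{eq:CS}, which bounds the kernel itself, for every $p$. The passage from a uniform quadratic error to a Lipschitz gradient is classical, and is familiar from the theory of semiconcave functions (cf. \cite[\S\,3.3]{CS}).

A related result is the recent theorem of Chen--Yang \cite{CY} that $\lim_{p\to0+}K_p$ is locally $C^{1,1}$ on bounded pseudoconvex domains. Their extremal probability measures, and the pluriharmonicity of their extremal potentials near the base point, are counterparts of the density $|f_z|^p$ and the zero-free ball used below.

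\section{An estimate near the diagonal}

\subsection{Extremal functions}
Let $S'\subset\Omega$ be compact. The mean-value inequality for $|g|^p$ and Cauchy's estimates give a constant $M>0$ such that
\begin{equation}\label{eq:Cauchy}
|g|+|Dg|+|D^2g|\le M\ \ \text{on}\ S',\ \ \ \forall\,g\in A^p(\Omega)\ \text{with}\ \|g\|_p\le1,
\end{equation}
where $D$ is the real differential. By Montel's theorem and Fatou's lemma, the supremum in \eqref{eq:def} is attained. Testing with a constant shows that it is at least $1/|\Omega|$. Thus for each $z\in\Omega$ there is $f_z\in A^p(\Omega)$ with
\begin{equation}\label{eq:extremal}
\|f_z\|_p=1,\ \ \ f_z(z)=K_p(z)^{1/p}\ge|\Omega|^{-1/p}.
\end{equation}
The zero set of $f_z$ has measure zero, and we ignore it in integrals.

\begin{lemma}[cf. \cite{CZ}]\label{lm:reproducing}
Let $g\in A^p(\Omega)$ and $h:=g/f_z$. Then
\begin{equation}\label{eq:reproducing}
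\int_\Omega|h|\,|f_z|^p\le\|g\|_p\ \ \ \text{and}\ \ \ \mathrm{Re}\,h(z)=\int_\Omega(\mathrm{Re}\,h)\,|f_z|^p.
\end{equation}
\end{lemma}

\begin{proof}
Since $|h||f_z|^p=|g||f_z|^{p-1}$, the first assertion is H\"older's inequality. Applying \eqref{eq:def} to $f_z+tg$, we get
$$
|1+th(z)|^p\le\|f_z+tg\|_p^p=\int_\Omega|1+th|^p\,|f_z|^p,\ \ \ \forall\,t\in\mathbb R,
$$
with equality at $t=0$. For $0<|t|\le1$ the difference quotients of the integrand at $0$ are dominated by $p(|f_z|+|g|)^p\in L^1(\Omega)$, so we may differentiate under the integral. The two sides must have the same derivative at $t=0$, which is the second assertion.
\end{proof}

The lemma also shows that $f_z$ is unique. Indeed, if $g$ satisfies \eqref{eq:extremal} as well, then $h(z)=1$, and \eqref{eq:reproducing} forces $\mathrm{Re}\,h=|h|$ a.e. Near $z$ the holomorphic function $h$ is then real, hence equal to $1$, so $g=f_z$. Consequently $m_p(\cdot,z)=f_z/f_z(z)$ and
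\begin{equation}\label{eq:off}
K_p(\cdot,z)=K_p(z)^{1-\frac1p}f_z=f_z(z)^{p-1}f_z.
\end{equation}

\subsection{Proof of Theorem \ref{th:diagonal}}
Recall that a function $u$ harmonic near $\overline{B(\zeta,r)}\subset\mathbb C^n$ satisfies
\begin{equation}\label{eq:harmonic}
|\nabla u(\zeta)|\le C_n\,r^{-2n-1}\int_{B(\zeta,r)}|u|,
\end{equation}
as one sees by differentiating $u=u\ast\phi$, with $\phi$ the standard radial mollifier of radius $r$.

Put $d:=d(S,\partial\Omega)$, and take $M$ as in \eqref{eq:Cauchy} for $S':=\{\zeta:d(\zeta,S)\le d/2\}$. Set $c:=\frac12|\Omega|^{-1/p}$ and $r:=\min\{d/4,\,c/(2M)\}$. By \eqref{eq:Cauchy} and \eqref{eq:extremal},
\begin{equation}\label{eq:zerofree}
c\le|f_z|\le M\ \ \text{on}\ \overline{B(z,2r)}\subset S',\ \ \ \forall\,z\in S.
\end{equation}

Fix $z\in S$ and $w$ with $|w-z|\le r$. Let $h:=e^{i\theta}f_w/f_z$, with $\theta\in\mathbb R$ chosen so that
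$$
h(w)=K_p(w)^{1/p}/|f_z(w)|.
$$
By \eqref{eq:zerofree}, $h$ is holomorphic near $\overline{B(z,2r)}$, and so $|\nabla\,\mathrm{Re}\,h|=|\nabla\,\mathrm{Im}\,h|$ there. Apply \eqref{eq:harmonic} to $u=\mathrm{Im}\,h$ at each point $\zeta$ of the segment from $z$ to $w$. Since $B(\zeta,r)\subset B(z,2r)$, we obtain
$$
h(w)-\mathrm{Re}\,h(z)\le C_n\,r^{-2n-1}|w-z|\int_{B(z,2r)}|\mathrm{Im}\,h|\le\varepsilon\int_\Omega|\mathrm{Im}\,h|\,|f_z|^p,
$$
where $\varepsilon:=A|w-z|$ and $A:=C_n\,r^{-2n-1}c^{-p}$. Lemma \ref{lm:reproducing} and the Cauchy--Schwarz inequality \eqref{eq:CS} in $\mathbb R^2$ now give
$$
h(w)\le\int_\Omega\big(\mathrm{Re}\,h+\varepsilon\,|\mathrm{Im}\,h|\big)|f_z|^p\le\sqrt{1+\varepsilon^2}\int_\Omega|h|\,|f_z|^p\le\sqrt{1+\varepsilon^2}.
$$
On the other hand, $h(w)\ge1$ by \eqref{eq:def}. Hence
\begin{equation}\label{eq:pinch}
|f_z(w)|\le K_p(w)^{1/p}\le\left(1+A^2|w-z|^2\right)|f_z(w)|.
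\end{equation}
In view of \eqref{eq:off}, multiplication by $K_p(z)^{1-1/p}$ turns this into \eqref{eq:diagonal}. \qed

\section{Proof of Theorem \ref{th:main}}

Let $S\subset\Omega$ be a closed ball, and keep the constants of \S\,2.2. For $z\in S$, let $T_z$ be the first order Taylor polynomial of $|f_z|^p$ at $z$. By \eqref{eq:Cauchy} and \eqref{eq:zerofree}, the function $|f_z|^p$ is smooth on $B(z,2r)$, with second derivatives bounded independently of $z\in S$. Raising \eqref{eq:pinch} to the power $p$ and using Taylor's formula, we find a constant $C_1$ such that
\begin{equation}\label{eq:Taylor}
|K_p(w)-T_z(w)|\le C_1|w-z|^2,\ \ \ \forall\,z\in S,\ |w-z|\le r.
\end{equation}
Thus $K_p$ is differentiable at $z$, and $\nabla K_p(z)=\nabla T_z$. As $f_z(z)>0$, this reads
$$
\frac{\partial K_p}{\partial x_j}(z)=p\,f_z(z)^{p-1}\,\mathrm{Re}\,\frac{\partial f_z}{\partial x_j}(z),
$$
which is \eqref{eq:derivative} by \eqref{eq:off}.

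Finally, let $z,z'\in S$ with $0<t:=|z-z'|\le r/2$. Using \eqref{eq:Taylor} at both points, we get
$$
|T_z-T_{z'}|\le C_1t^2+C_1(2t)^2=5C_1t^2\ \ \ \text{on}\ B(z,t).
$$
An affine function bounded by $5C_1t^2$ on a ball of radius $t$ has gradient of length at most $5C_1t$. Therefore
$$
|\nabla K_p(z)-\nabla K_p(z')|\le5C_1|z-z'|.
$$
Since $S$ was an arbitrary closed ball in $\Omega$, we conclude that $K_p(\cdot)\in C^{1,1}_{\rm loc}(\Omega)$. \qed

\end{document}
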